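\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb, enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Convergence of the Spectral Expansion of the Opposite Sign Kloosterman Sum Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

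\begin{abstract}
K\i ral gave a spectral expansion of
\[
(2\pi\sqrt{mn})^{2s-1}\sum_{\ell=1}^\infty \frac{S(m,-n,\ell)}{\ell^{2s}},\qquad m,n>0,
\]
in the half-plane $\Re(s)<0$. We prove that it holds for $\Re(s)<1/2$. This is best possible: if $mn$ is a square, the sum over cusp forms diverges whenever $\Re(s)\ge 1/2$. With a smooth cutoff the expansion is valid in the whole plane, where we also give an absolutely convergent formula. After one local reordering of the cusp forms, the same for all $m$ and $n$, the sharply truncated expansion converges for $\Re(s)<1$, and so overlaps with the Dirichlet series. This range is also best possible. For a random reordering the region of convergence is almost surely $\Re(s)<3/4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Sums of Kloosterman sums are tied to the spectrum of the modular surface through Selberg's Dirichlet series \cite{Sel},
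\[
Z_{m,n}(s)=(2\pi\sqrt{|mn|})^{2s-1}\sum_{\ell=1}^\infty\frac{S(m,n,\ell)}{\ell^{2s}},
\qquad
S(m,n,\ell)=\sum_{a\overline a\equiv1\ (\ell)}e^{2\pi i(ma+n\overline a)/\ell}.
\]
By Weil's bound it converges absolutely for $\sigma=\Re(s)>3/4$. For $mn>0$, Kuznetsov \cite{Kuz} found a rapidly convergent spectral expansion; see also \cite{Mot95}. Motohashi pointed out in \cite{Mot97} that no analogue was available for $mn<0$. One was later supplied by K\i ral \cite{Kir}, and we begin by recalling it.

Fix $m,n>0$. Let
\[
u_j(x+iy)=\sqrt y\sum_{k\ne0}\rho_j(k)K_{it_j}(2\pi|k|y)e^{2\pi ikx},\qquad 0<t_1\le t_2\le\cdots,
\]
be an orthonormal basis of Hecke--Maass cusp forms for $\SL(2,\Z)$, each even or odd. Put
\begin{gather*}
a_j=\frac{\overline{\rho_j(m)}\rho_j(-n)}{\cosh \pi t_j},\qquad
E(t)=\frac{\sigma_{2it}(m)\sigma_{2it}(n)}{(mn)^{it}|\zeta(1+2it)|^2},\\
H_s(t)=\cosh(\pi t)\,\Gamma(s-\hf+it)\Gamma(s-\hf-it).
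\end{gather*}
The discrete and continuous parts of the expansion are
\[
Z_d(s)=\frac12\sum_{j=1}^\infty a_jH_s(t_j),\qquad
I(s)=\frac1{2\pi}\int_{-\infty}^\infty E(t)H_s(t)\d t .
\]
There are also residual terms $\cR(s)=\sum'_{0\le r\le \frac12-\sigma}R_r(s)$, where
\[
R_r(s)=2\frac{(-1)^r}{r!}\,\frac{\Gamma(2s+r-1)\,\sigma_{2s+2r-1}(m)\sigma_{2s+2r-1}(n)}{(mn)^{s+r-\frac12}\,\zeta^*(2s+2r)\zeta^*(2-2s-2r)}
\]
and $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. On a line $\sigma=\frac12-r$ the term $R_r$ is halved, and integrals involving $H_s$ are principal values (a curved contour is used for this in \cite{Kir}). Let $\cP$ be the discrete set of poles of the individual terms. It consists of the points $\frac12-r\pm it_j$ and the poles of $R_r$ in $\sigma<\frac12-r$, for integers $r\geq0$. K\i ral's theorem states that
\begin{equation}\label{eq:expansion}
Z_{m,-n}(s)=Z_d(s)+I(s)+\cR(s)
\end{equation}
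for $\sigma<0$. This half-plane contains neither the poles $\frac12\pm it_j$ nor the poles at $\rho/2$, with $\rho$ a nontrivial zero of $\zeta$.

Our main result finds the largest half-plane in which \eqref{eq:expansion} holds for all $m$ and $n$.

\begin{theorem}\label{thm:main}
Let $m,n>0$ and $s\notin\cP$.
\begin{enumerate}
\item If $\sigma<\frac12$, then $Z_d(s)$ and $I(s)$ converge and \eqref{eq:expansion} holds.
\item If $mn$ is a square, then $Z_d(s)$ diverges whenever $\sigma\ge\frac12$.
\item If $mn$ is not a square, then \eqref{eq:expansion} also holds for $\sigma=\frac12$, with $I(s)$ an improper integral, and $Z_d(s)$ diverges whenever $\sigma>\frac34$.
\end{enumerate}
\end{theorem}

We shall see that $Z_d(s)$ converges absolutely only for $\sigma<0$. The gain comes from cancellation between even and odd forms. We show that
\begin{equation}\label{eq:bias}
\sum_{t_j\le T}a_j=-\frac{2\kappa}{\pi}T+O\Big(\frac T{\log T}\Big),
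\end{equation}
where $\kappa=0$ if $mn$ is not a square, and otherwise
\begin{equation}\label{eq:kappa}
\kappa=\frac{15}{\pi^2}\sum_{d\mid(m,n)}\ \prod_{p\mid mn/d^2}\frac{(p-1)^2}{p^2+1}>0 .
\end{equation}

To pass the line $\sigma=\frac12$, the two parts of the spectrum have to be summed together. For an even weight $w$ let
\[
\cS(s;w)=\frac12\sum_{j}a_jH_s(t_j)w(t_j)+\frac1{2\pi}\int_{-\infty}^\infty E(t)H_s(t)w(t)\d t+\cR(s).
\]
Fix a smooth even real function $\eta$, supported in $[-1,1]$ and equal to $1$ near $0$, and set
\[
\varphi(t)=\frac1{2\pi}\int_{-1}^1\eta(\xi)e^{it\xi}\d\xi,\qquad
W_T(t)=\int_{-T}^TL\,\varphi(L(t-y))\d y,\qquad L=\log T.
\]
Thus $W_T$ is the sharp cutoff at $T$, blurred on the scale $1/\log T$. Finally, with $I_{2u}$ the modified Bessel function, let
\[
F(u)=\sum_{\ell=1}^\infty\frac{S(m,-n,\ell)}{\ell}I_{2u}(x_\ell),\qquad x_\ell=\frac{4\pi\sqrt{mn}}{\ell},\qquad \Re(u)>\tfrac14 .
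\]

\begin{theorem}\label{thm:plane}
Let $m,n>0$, and let $s$ be any complex number outside $\cP$.
\begin{enumerate}
\item For every $A>0$,
\[
Z_{m,-n}(s)=\cS(s;W_T)+O(T^{-A}).
\]
The same holds with $W_T(t)$ replaced by $\psi(t/T)$, for any even $\psi\in C_c^\infty(\R)$ equal to $1$ near $0$.
\item With $w_s(t)=\sin^2(\pi s)/\cosh^2(\pi t)$ we have
\begin{multline*}
Z_{m,-n}(s)=\cS(s;w_s)\\
+\frac{2\sin^2\pi s}{\pi^2}\sum_{k=1}^\infty\frac{\mathrm d}{\mathrm du}\Big[uF(u)\Gamma(s-\hf+u)\Gamma(s-\hf-u)\Big]_{u=k-\frac12}.
\end{multline*}
Both series converge absolutely, and the second line is an entire function of $s$.
\end{enumerate}
\end{theorem}

Part (ii) has the shape of Kuznetsov's formula for $mn>0$. The sum over $k$ takes the place of his sum over holomorphic forms, whose terms are built from $J_{2k-1}(x_\ell)$.

We can also go further with no weights at all. For a finite set $\cJ\subset\N$ let
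\[
\cT(s;\cJ,T)=\frac12\sum_{j\in\cJ}a_jH_s(t_j)+I(s;T)+\cR(s),
\]
where $I(s;T)$ is the part of $I(s)$ with $|t|\le T$. Write $N(T)=\#\{j:t_j\le T\}$.

\begin{theorem}\label{thm:order}
\begin{enumerate}
\item There is a permutation $\omega$ of $\N$, with $|t_{\omega(j)}-t_j|\le9$ for all $j$, such that for all $m,n>0$, $s\notin\cP$ and $\vep>0$,
\[
\cT\big(s;\{\omega(1),\dots,\omega(J)\},t_J\big)=Z_{m,-n}(s)+O(t_J^{2\sigma-2+\vep})\qquad(J\to\infty).
\]
So the left side converges to $Z_{m,-n}(s)$ for $\sigma<1$. If $mn$ is not a square, then \eqref{eq:expansion} itself holds for $\sigma<1$, with $Z_d$ summed in the order $\omega$.
\item Given $m,n$ and large $T$, there is $J$ with $N(T-2)\le J\le N(T+2)$ such that, for all $s\notin\cP$ and $\vep>0$,
\[
\cT\big(s;\{1,\dots,J\},T\big)=Z_{m,-n}(s)+O(T^{2\sigma-2+\vep}).
\]
\item If $\sigma\ge1$, then $Z_d(s)$ diverges in every order. Moreover the left side in \textup{(i)} has no limit for any permutation $\omega$ with $t_{\omega(j)}-t_j$ bounded.
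\end{enumerate}
\end{theorem}

In particular the reordered spectral expansion and the Dirichlet series converge on the common strip $\frac34<\sigma<1$. In the original order this does not happen.

One case is left open. When $mn$ is not a square, we do not decide whether $Z_d(s)$, in its natural order, converges for $\frac12<\sigma\le\frac34$. By Proposition \ref{prop:truncation}, the validity of \eqref{eq:expansion} at such a point is equivalent to $\sum_{t_j\le T}a_j=o(T^{2-2\sigma})$. We expect this for $\sigma<\frac34$. It would be a power saving in \eqref{eq:bias}, and to our knowledge no such saving is known even in Weyl's law for the modular surface. We can prove that the expected half-plane is the correct one for almost every perturbation of the natural order.

\begin{theorem}\label{thm:random}
Let $\xi_1,\xi_2,\dots$ be independent random variables with density $\pi^{-1/2}e^{-x^2}$, and let $\cJ_T=\{j:t_j+\xi_j\le T\}$. Almost surely the following holds for all $m,n>0$ and $s\notin\cP$. As $T\to\infty$, $\cT(s;\cJ_T,T)$ tends to $Z_{m,-n}(s)$ if $\sigma<\frac34$, and is unbounded if $\sigma\ge\frac34$.
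\end{theorem}

Our proofs do not use the results of \cite{Kir}, but several of the tools are classical. The function $F$ is a Fourier coefficient of the Poincar\'e series of Niebur \cite{Nie} and Fay \cite{Fay}. Neumann series are a standard way to pass between such functions and $Z_{m,n}$; compare \cite{Kuz} and \cite[Chapter 9]{Iwa}. Smoothing on the scale $1/\log T$ is the method of B\'erard \cite{Ber}, and X.~Li \cite{Li} applied it to the same sign Kuznetsov formula to obtain a weighted Weyl law. Sarnak \cite{Sar} used that formula to study the fluctuations of the spectrum, and Proposition \ref{prop:omega} is in the same spirit. The permutation $\omega$ comes from the Steinitz lemma \cite{GS} and a rounding argument as in \cite{BF}.

Section \ref{sec:bessel} gives an exact formula for the error in a weighted expansion, and Section \ref{sec:plane} deduces Theorem \ref{thm:plane}. Section \ref{sec:sums} collects estimates for the spectral coefficients. Theorem \ref{thm:main} is proved in Section \ref{sec:region}, and Theorems \ref{thm:order} and \ref{thm:random} in Section \ref{sec:order}. Implied constants may depend on $m,n,s,\vep,A$ and on fixed test functions. We abbreviate $Z=Z_{m,-n}$ and $\nu=s-\frac12$.

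\section{Expressing $Z_{m,-n}(s)$ in terms of $F(u)$}\label{sec:bessel}

Let $\alpha_j=|\rho_j(1)|^2/\cosh\pi t_j$, and let $\lambda_j(k)$ be the Hecke eigenvalues of $u_j$. Then $a_j=\pm\alpha_j\lambda_j(m)\lambda_j(n)$ is real, and the sign is the parity of $u_j$. We use the standard bounds
\begin{equation}\label{eq:standard}
N(T)\ll T^2,\quad |\lambda_j(k)|\le k^{3/2},\quad \alpha_j\ll t_j^\vep,\quad E(t)\ll\log^2(|t|+2),
\end{equation}
the third being due to Hoffstein and Lockhart \cite{HL}. We have $H_1(t)=\pi$, and by Stirling's formula
\begin{equation}\label{eq:stirling}
H_s(t)=\pi t^{2s-2}\big(1+O(1/t)\big)\qquad(t\to+\infty).
\end{equation}
Let $M$ be the signed measure $\frac12\sum_ja_j\delta_{t_j}+\frac1\pi E(t)\d t$ on $[0,\infty)$.

We recall Kuznetsov's formula \cite[Theorems 2.2 and 2.4]{Mot97}. If $f$ is even, and is holomorphic and rapidly decreasing in a strip $|\Im t|\le\frac12+\delta$, then
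\begin{multline}\label{eq:kuz}
\sum_j\frac{\overline{\rho_j(m)}\rho_j(\pm n)}{\cosh\pi t_j}f(t_j)+\frac1\pi\int_\R E(t)f(t)\d t
=\frac{\delta_{m,\pm n}}{\pi^2}\int_\R t\tanh(\pi t)f(t)\d t\\
+\sum_{\ell=1}^\infty\frac{S(m,\pm n,\ell)}{\ell}\,\frac{2i}\pi\int_\R B^\pm_{2it}(x_\ell)\frac{t f(t)}{\cosh\pi t}\d t .
\end{multline}
Here $B^+=J$ and $B^-=I$ are the Bessel functions. The usual kernel for the minus sign, $4\pi^{-2}t\sinh(\pi t)K_{2it}$, has been rewritten by means of $2\sin(\pi\mu)K_\mu=\pi(I_{-\mu}-I_\mu)$.

For $\Re(u)\ge0$ and $0<x\le x_1$, the power series gives
\begin{equation}\label{eq:series}
B^\pm_{2u}(x)=\frac{(x/2)^{2u}}{\Gamma(2u+1)}\Big(1+O\Big(\frac1{1+|u|}\Big)\Big).
\end{equation}
Put $F^\pm(u)=\sum_\ell\ell^{-1}S(m,\pm n,\ell)B_{2u}^\pm(x_\ell)$, so that $F^-=F$. By Weil's bound,
\begin{equation}\label{eq:Fbound}
F^\pm(u)\ll\frac{(x_1/2)^{2\Re(u)}}{|\Gamma(2u+1)|}\qquad\text{uniformly for }\Re(u)\ge\tfrac13 .
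\end{equation}
Substitute $u=it$ in the last term of \eqref{eq:kuz}, move to $\Re(u)=\frac13$, and sum over $\ell$. That term becomes
\begin{equation}\label{eq:geometric}
\frac2{\pi i}\int_{(1/3)}\frac{uF^\pm(u)}{\cos\pi u}f(iu)\d u,
\end{equation}
and $uF^\pm(u)/\cos\pi u$ is bounded on this line. In particular
\begin{equation}\label{eq:trace}
\int_0^\infty f\d M=\frac1{\pi i}\int_{(1/3)}\frac{uF(u)}{\cos\pi u}f(iu)\d u .
\end{equation}
For \eqref{eq:trace} it is enough that $f$ be even, holomorphic and rapidly decreasing in $|\Im t|\le\frac25$. To see this, convolve $f$ with a Gaussian whose width tends to zero and use dominated convergence.

Write $G(u)=\Gamma(\nu+u)\Gamma(\nu-u)$, so that $H_s(iu)=G(u)\cos\pi u$. For a meromorphic weight $W$, let $\cS^*(s;W)$ denote $\cS(s;W)$ with each $R_r(s)$ multiplied by $W(i(\nu+r))$.

\begin{lemma}\label{lem:continuation}
Let $W$ be even and meromorphic, and suppose that it is holomorphic and rapidly decreasing in a strip around $\R$. Then $\cS^*(s;W)$ is meromorphic on $\C$. If $W$ is entire, it is holomorphic outside $\cP$.
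\end{lemma}

\begin{proof}
The sum over $j$ converges locally uniformly outside $\cP$. The integral equals $\frac1{2\pi i}\int_{(0)}\Phi(u)G(u)W(iu)\d u$, where
\[
\Phi(u)=\frac{\sigma_{2u}(m)\sigma_{2u}(n)}{(mn)^u\zeta^*(1+2u)\zeta^*(1-2u)}
\]
is even, is holomorphic near $i\R$, and vanishes at $0$. It is holomorphic in $s$ off the lines $\Re(\nu+r)=0$. Near such a line write $G(u)=G_1(u)/((\nu+r)^2-u^2)$, with $G_1$ even in $u$ and holomorphic in both variables. By parity the integral is the Cauchy integral
\[
\frac1{2\pi i}\int_{(0)}\frac{\Phi(u)}{u}G_1(u)W(iu)\frac{\mathrm du}{\nu+r-u}.
\]
By Plemelj's formula, its continuation from the right is obtained by adding
\[
2\frac{(-1)^r}{r!}\Gamma(2\nu+r)\Phi(\nu+r)W(i(\nu+r))=R_r(s)W(i(\nu+r))
\]
to the left of the line, and half of this to the principal value on the line.
\end{proof}

For integers $r\geq0$ and $N\ge1$ put
\begin{gather*}
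c_r(\nu)=2\frac{(-1)^r}{r!}(\nu+r)\Gamma(2\nu+r),\\
Q_N(s;W)=\frac1{\pi i}\int_{(\Re(\nu)+N-\frac12)}uF(u)G(u)W(iu)\d u .
\end{gather*}
Suppose that $\Re(\nu)>(1-N)/4$. Then the line of integration lies in $\Re(u)>\frac12$ and $\Re(\nu+u)>0$. On it, \eqref{eq:Fbound} and Stirling's formula give
\begin{equation}\label{eq:kernel}
uF(u)G(u)\ll_N(1+|u|)^{\frac12-2N},
\end{equation}
locally uniformly in $s$. Substituting $u=\nu+z$ shows that $Q_N(s;W)$ is holomorphic in this half-plane, provided $W$ is entire and bounded in horizontal strips.

\begin{prop}\label{prop:exact}
The functions $F$ and $Z$ continue meromorphically to $\C$. Let $W$ be even, entire, and rapidly decreasing in every horizontal strip. Then for $N\geq 1$ and $\Re(\nu)>(1-N)/4$,
\begin{equation}\label{eq:exact}
\cS^*(s;W)-Z(s)=\sum_{r=0}^{N-1}c_r(\nu)F(\nu+r)\big\{W(i(\nu+r))-1\big\}+Q_N(s;W-1).
\end{equation}
\end{prop}

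\begin{proof}
First let $\Re(\nu)>\frac12$. Apply \eqref{eq:trace} to $f=H_sW$ and move the contour to the right, past the poles $u=\nu+r$ of $G$. This gives
\begin{equation}\label{eq:shiftW}
\cS^*(s;W)=\sum_{r=0}^{N-1}c_r(\nu)F(\nu+r)W(i(\nu+r))+Q_N(s;W).
\end{equation}
Next we use Neumann's series \cite[\S5.2]{Wat} at an imaginary argument,
\[
(x/2)^{2\nu}=\sum_{r=0}^\infty c_r(\nu)I_{2\nu+2r}(x).
\]
Put $x=x_\ell$ and sum against $S(m,-n,\ell)/\ell$. The double series converges absolutely by \eqref{eq:series}, so
\begin{equation}\label{eq:neumann}
Z(s)=\sum_{r=0}^\infty c_r(\nu)F(\nu+r).
\end{equation}
For $u=\nu+N-\frac12+iy$, the reflection formula gives $G(u)\ll e^{-\pi|y|}(N+|y|)^{2\Re(\nu)-1}$. Also $|\Gamma(2u+1)|\ge(2N-1)!\,|\Gamma(2\nu+2+2iy)|$. Hence, uniformly in $N$,
\begin{equation}\label{eq:uniform}
uF(u)G(u)\ll\frac{(x_1/2)^{2N}N^{2\Re(\nu)}}{(2N-1)!}(1+|y|)^{-3/2}.
\end{equation}
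So $Q_N(s;1)\to0$ as $N\to\infty$. The residue theorem now gives $Q_N(s;1)=\sum_{r\ge N}c_r(\nu)F(\nu+r)$, and therefore
\begin{equation}\label{eq:shift1}
Z(s)=\sum_{r=0}^{N-1}c_r(\nu)F(\nu+r)+Q_N(s;1).
\end{equation}

Take $W(t)=e^{-t^2}$ and $N$ large in \eqref{eq:shiftW}. By Lemma \ref{lem:continuation}, this expresses $F(\nu)$ through $F(\nu+1),\dots,F(\nu+N-1)$ and functions meromorphic in $\Re(\nu)>(1-N)/4$. It therefore continues $F$ to the left, one unit at a time. Then \eqref{eq:shift1} continues $Z$. Both identities persist for $\Re(\nu)>(1-N)/4$, and their difference is \eqref{eq:exact}.
\end{proof}

\section{Spectral Expansions in the Whole Plane}\label{sec:plane}

\begin{proof}[Proof of Theorem \ref{thm:plane}\,\textup{(i)}]
Consider a family of weights $W$ as in Proposition \ref{prop:exact}, depending on $T$. Suppose that for some $c>0$, in every fixed horizontal strip and for every $A$,
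\begin{equation}\label{eq:hyp}
W(t)\ll T^{|\Im t|},\qquad\text{and}\qquad W(t)-1\ll T^{-A}\ \text{ if }|\Re t|\le cT .
\end{equation}
Splitting the integral at $|\Im u|=cT$ and using \eqref{eq:kernel}, we get
\[
Q_N(s;W-1)\ll T^{-A}+T^{\Re(\nu)+N-\frac12}\,T^{\frac32-2N}=T^{-A}+T^{\Re(\nu)+1-N}.
\]
Take $N$ large. Then \eqref{eq:exact} shows that $\cS^*(s;W)-Z(s)\ll T^{-A}$, locally uniformly away from the discrete set of poles of the functions $c_r(\nu)F(\nu+r)$. Since $\cS^*(s;W)$ is holomorphic outside $\cP$, the maximum principle shows that $Z$ is too, and that the estimate holds at every $s\notin\cP$. By \eqref{eq:hyp} we may replace $\cS^*$ by $\cS$.

The function $\varphi$ is entire, and $\varphi(t)\ll e^{|\Im t|}(1+|t|)^{-A}$. Its integral over any horizontal line is $1$. Hence
\begin{equation}\label{eq:WT}
W_T(t)-\one_{|\Re t|\le T}\ll T^{|\Im t|}\big(1+L\big||\Re t|-T\big|\big)^{-A}.
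\end{equation}
So $W_T$ satisfies \eqref{eq:hyp}, and the first assertion follows.

The weight $V(t)=\int_\R\psi(y/T)\varphi(t-y)\d y$ also satisfies \eqref{eq:hyp}. All moments of $\varphi$ of positive order vanish, so Taylor's formula gives
\[
V(t)-\psi(t/T)\ll T^{-A}(1+|t|)^{-A}\qquad(t\in\R).
\]
Thus replacing $V(t)$ by $\psi(t/T)$ changes $\cS$ by $O(T^{-A})$. For a principal value we also need $V'(t)\ll T^{-A}$ on bounded intervals, which follows from \eqref{eq:hyp} by Cauchy's estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}\,\textup{(ii)}]
Let $\Re(\nu)>\frac12$ and $2\Re(\nu)\notin\Z$. Formula \eqref{eq:trace}, applied to $H_sw_s$, gives
\[
\cS(s;w_s)=\frac1{\pi i}\int_{(1/3)}uF(u)G(u)\frac{\cos^2\pi\nu}{\cos^2\pi u}\d u .
\]
Move to the line $\Re(u)=\Re(\nu)+N-\frac12$ and let $N\to\infty$. The quotient of cosines is bounded on these lines, so the integral tends to $0$ by \eqref{eq:uniform}. The quotient equals $1$ at $u=\nu+r$, so these poles contribute $Z(s)$ by \eqref{eq:neumann}. The double pole at $u=k-\frac12$ contributes
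\begin{equation}\label{eq:double}
-\frac{2\sin^2\pi s}{\pi^2}\,\frac{\mathrm d}{\mathrm du}\big[uF(u)G(u)\big]_{u=k-\frac12}.
\end{equation}
This proves the formula for these $s$.

The derivative in \eqref{eq:double} is a linear combination of $\Gamma(s+k-1)\Gamma(s-k)$ and
\[
\Gamma'(s+k-1)\Gamma(s-k)-\Gamma(s+k-1)\Gamma'(s-k).
\]
These have poles of order at most two, all at integers, so \eqref{eq:double} is entire. On a compact set of non-integral $s$ it is $O(C^k/(2k)!)$ for some $C$, by \eqref{eq:Fbound}, the reflection formula and Cauchy's estimate. By the maximum principle the same holds on every compact set, so the sum over $k$ is entire. Finally $w_s(i(\nu+r))=1$, so that $\cS(s;w_s)=\sin^2(\pi s)\,\cS^*(s;\cosh^{-2}\pi t)$. This is meromorphic by Lemma \ref{lem:continuation}, and the formula follows by continuation.
\end{proof}

\section{Sums of Fourier Coefficients}\label{sec:sums}

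We start with the continuous spectrum, which is the source of the constant $\kappa$.

\begin{lemma}\label{lem:eisenstein}
For $T\geq2$ we have $\int_0^TE(t)\d t=\kappa T+O(\log^6T)$.
\end{lemma}

\begin{proof}
By the Hecke relations,
\[
E(t)=\sum_{d\mid(m,n)}\ \sum_{ab=mn/d^2}\frac{(a/b)^{it}}{|\zeta(1+2it)|^2}.
\]
Fix $a,b$, and put $\beta=\sqrt{b/a}$ and $X=\exp(\log^3T)$. The bound $\sum_{k\le x}\mu(k)\ll xe^{-c\sqrt{\log x}}$ and partial summation give
\[
\zeta(1+2it)^{-1}=\sum_{k\le X}\mu(k)k^{-1-2it}+O(T^{-2})\qquad(0\le t\le T).
\]
So the pair $a,b$ contributes
\[
\sum_{k,l\le X}\frac{\mu(k)\mu(l)}{kl}\int_0^T\Big(\frac l{\beta k}\Big)^{2it}\d t+O(1).
\]

The terms with $l/\beta k\notin[\frac12,2]$ give $O(\log^2X)$. Each remaining term with $l\ne\beta k$ is $\ll (k|l-\beta k|)^{-1}$. If $\beta$ is rational, these sum to $O(\log^2X)$. Otherwise there is an additional $O(\sum_{k\le X}(k\|\beta k\|)^{-1})$, where $\|\cdot\|$ is the distance to $\Z$. In that case $\beta$ is a quadratic irrational, so the points $\beta k$ with $0\le k\le K$ are $\gg1/K$ apart modulo $1$. Hence $\sum_{k\le K}\|\beta k\|^{-1}\ll K\log 2K$, and the additional sum is also $O(\log^2X)$.

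Terms with $l=\beta k$ occur only if $mn$ is a square. If $\beta=l_0/k_0$ in lowest terms, they give
\[
T\,\frac{\mu(k_0l_0)}{k_0l_0}\sum_{(g,k_0l_0)=1}\frac{\mu^2(g)}{g^2}+O(1)
=\frac{15T}{\pi^2}\,\mu(k_0l_0)\prod_{p\mid k_0l_0}\frac p{p^2+1}+O(1).
\]
The sum over $ab=mn/d^2$ is multiplicative, with the factor $1-2p/(p^2+1)$ at each prime $p\mid mn/d^2$. This yields \eqref{eq:kappa}.
\end{proof}

\begin{lemma}\label{lem:size}
For large $T$,
\[
\sum_{|t_j-T|\le1/\log T}|a_j|\ll\frac T{\log T}\qquad\text{and}\qquad\sum_{T<t_j\le2T}|a_j|\gg T^2 .
\]
\end{lemma}

\begin{proof}
Choose an even $g\ge0$, positive on $[-1,1]$, whose Fourier transform is smooth and supported in $[-1,1]$. For $T\le y\le2T$, apply \eqref{eq:kuz} with the plus sign, the indices $1$ and $k$, and $f(t)=g(L(t-y))+g(L(t+y))$. The continuous spectrum contributes $O(\log^2T)$, and \eqref{eq:geometric} is $O(e^{L/3})$. Thus
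\[
\sum_j\alpha_j\lambda_j(k)g(L(t_j-y))=\delta_{k,1}\frac{2y}{\pi^2L}\int_\R g+O_k(T^{1/3}).
\]
Since $a_j\ll\alpha_j$, the case $k=1$, $y=T$ gives the first bound.

The Hecke relations write $\lambda_j(m)^2\lambda_j(n)^2$ as a fixed linear combination of the $\lambda_j(k)$, in which $\lambda_j(1)$ has a positive coefficient. As $\lambda_j(m)\lambda_j(n)\ll1$, it follows that
\[
\sum_j|a_j|\,g(L(t_j-y))\gg\sum_j\alpha_j\lambda_j(m)^2\lambda_j(n)^2g(L(t_j-y))\gg T/L .
\]
Integrate over $4T/3\le y\le5T/3$. The terms with $t_j\notin(T,2T]$ are negligible, and the second bound follows.
\end{proof}

Now define
\[
B(\cJ,T)=\frac\pi2\sum_{j\in\cJ}a_j+\kappa T,\qquad B(T)=B(\{j:t_j\le T\},T).
\]
We say that $\cJ$ is \emph{cut near $T$} if it contains every $j$ with $t_j<T-\log T$ and no $j$ with $t_j>T+\log T$. The next proposition shows that this one quantity controls the truncation error at every $s$.

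\begin{prop}\label{prop:truncation}
Let $s\notin\cP$ and let $T$ be large. Uniformly for sets $\cJ$ cut near $T$,
\begin{equation}\label{eq:truncation}
\cT(s;\cJ,T)-Z(s)=T^{2s-2}\big(B(\cJ,T)+O(\log^6T)\big).
\end{equation}
Moreover $B(T)\ll T/\log T$, which is \eqref{eq:bias}.
\end{prop}

\begin{proof}
Let $M'$ be the restriction to $[T/2,2T]$ of the measure
\[
\frac12\sum_{j\in\cJ}a_j\delta_{t_j}+\frac1\pi\one_{t\le T}E(t)\d t-W_T\,M .
\]
It does not depend on $s$. By Theorem \ref{thm:plane}\,(i) and \eqref{eq:WT}, with principal values treated as in Section \ref{sec:plane},
\begin{equation}\label{eq:difference}
\cT(s;\cJ,T)-Z(s)=\int H_s\d M'+O(T^{-A}).
\end{equation}
Divide $[T/2,2T]$ into intervals of length about $1/L$. The first bound of Lemma \ref{lem:size}, with \eqref{eq:standard} and \eqref{eq:WT}, gives
\[
\int(1+|t-T|)\d|M'|(t)\ll T\log^2T .
\]
If $\cJ=\{j:t_j\le T\}$, it also gives $\int\mathrm d|M'|\ll T/L$.

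By \eqref{eq:stirling}, $H_s(t)=\pi T^{2s-2}+O(T^{2\sigma-3}(1+|t-T|))$ on $[T/2,2T]$. Hence the right side of \eqref{eq:difference} is $T^{2s-2}(\pi\int\mathrm dM'+O(\log^2T))$. On the other hand, \eqref{eq:difference} at $s=1$ and Lemma \ref{lem:eisenstein} give
\[
\pi\int\mathrm dM'=B(\cJ,T)+O(\log^6T).
\]
Both assertions follow.
\end{proof}

\begin{prop}\label{prop:omega}
We have $\limsup_{T\to\infty}|B(T)|\,T^{-1/2}\log T>0$.
\end{prop}

\begin{proof}
Apply \eqref{eq:trace} to $f(t)=h(t)+h(-t)$, where $h(t)=T^{2it}e^{-(t-T)^2}$. Then
\[
f(iu)=T^{2u}e^{(u-iT)^2}+T^{-2u}e^{(u+iT)^2},
\]
and the second term contributes $O(1)$. In the first put $u=iT+z$ with $\Re(z)=\frac13$. The range $|\Im z|>\log T$ is negligible. In the remaining range, \eqref{eq:series} and Stirling's formula give
\[
\frac{uF(u)T^{2u}}{\cos\pi u}=C(T)\,4^{-z}\Big\{\sum_{\ell=1}^\infty\frac{S(m,-n,\ell)}\ell\Big(\frac{x_\ell}2\Big)^{2u}+O\Big(\frac{\log^2T}T\Big)\Big\},
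\]
where $C(T)=2iT^{1+2iT}e^{-\pi T}/\Gamma(1+2iT)$ has size $\asymp T^{1/2}$. Evaluating the Gaussian integral in $z$, we obtain
\[
\int_0^\infty f\d M=\frac{C(T)}{\sqrt\pi}\sum_{\ell=1}^\infty\frac{S(m,-n,\ell)}{\ell}e^{-\log^2(x_\ell/4)}\Big(\frac{x_\ell}2\Big)^{2iT}+O(1).
\]
Up to the factor $(x_1/2)^{2iT}$, the sum is an absolutely convergent Dirichlet series in $2iT$. Its mean value is its first coefficient, which is not zero. Hence $\int f\d M$ is not $o(T^{1/2})$.

By Lemma \ref{lem:eisenstein}, $\pi M([0,t])=B(t)+O(\log^6(t+2))$. For $t\ge0$ we have $f'(t)\ll e^{-(t-T)^2/2}\log T$. If $B(t)$ were $o(t^{1/2}/\log t)$, integration by parts would give $\int f\d M=o(T^{1/2})$, a contradiction.
\end{proof}

\section{The Region of Convergence}\label{sec:region}

Lemma \ref{lem:size} and \eqref{eq:stirling} give
\begin{equation}\label{eq:absolute}
\sum_{T<t_j\le2T}|a_jH_s(t_j)|\asymp T^{2\sigma}.
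\end{equation}
So $Z_d(s)$ converges absolutely only for $\sigma<0$. The sum in \eqref{eq:absolute} has $O(T^2)$ terms, so for $\sigma\ge1$ the terms of $Z_d(s)$ do not tend to zero.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the last remark we may assume that $\sigma<1$. From \eqref{eq:stirling}, Lemma \ref{lem:eisenstein} and integration by parts,
\begin{equation}\label{eq:IT}
I(s;T)=\kappa\int_1^Tt^{2s-2}\d t+C_1(s)+o(1)
\end{equation}
for some number $C_1(s)$. Thus $I(s)$ converges if $\sigma<\frac12$, and for all $\sigma<1$ if $\kappa=0$. Proposition \ref{prop:truncation} gives
\begin{equation}\label{eq:partial}
\frac12\sum_{t_j\le T}a_jH_s(t_j)=Z(s)-\cR(s)-I(s;T)+O\Big(\frac{T^{2\sigma-1}}{\log T}\Big).
\end{equation}
By Lemma \ref{lem:size}, the error term also covers a partial sum that stops inside an eigenspace. It tends to $0$ for $\sigma\le\frac12$. This proves (i) and the first part of (iii).

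If $\kappa>0$ and $\sigma\ge\frac12$, the right side of \eqref{eq:partial} equals
\[
C_2(s)-\kappa\int_1^Tt^{2s-2}\d t+o(T^{2\sigma-1})
\]
for some $C_2(s)$. The integral is $\log T$ if $s=\frac12$, and $(T^{2s-1}-1)/(2s-1)$ otherwise. In either case there is no limit, which proves (ii).

If $\kappa=0$ and $\sigma>\frac34$, then \eqref{eq:truncation} and Proposition \ref{prop:omega} show that $\cT(s;\{j:t_j\le T\},T)$ is unbounded, while $I(s;T)$ converges. So $Z_d(s)$ diverges.
\end{proof}

It is stated in \cite{Kir} that $I(s)$ converges for $\sigma<1$. By \eqref{eq:IT}, this is so precisely when $mn$ is not a square.

\section{Reordering the Spectrum}\label{sec:order}

By Proposition \ref{prop:truncation}, it remains to find sets $\cJ$ for which $B(\cJ,T)$ is small. We first do this with fractional membership.

\begin{lemma}\label{lem:gauss}
Let $T\geq5$ and $(\log T)^{-1/2}\le\Delta\le1$, and put
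\[
p_j=\frac1{\Delta\sqrt\pi}\int_{t_j}^\infty e^{-(y-T)^2/\Delta^2}\d y .
\]
Then $|p_j-\one_{t_j\le T}|\le e^{-(t_j-T)^2/\Delta^2}$, and
\[
\frac\pi2\sum_ja_jp_j+\kappa T\ll\log^6T .
\]
\end{lemma}

\begin{proof}
The first inequality is the Gaussian tail bound. Let
\[
W(t)=\frac1{\Delta\sqrt\pi}\int_{-T}^Te^{-(t-y)^2/\Delta^2}\d y .
\]
For $|\Im t|\le1$, the same tail bound gives
\[
|W(t)-\one_{|\Re t|\le T}|\le T^{(\Im t)^2}e^{-(|\Re t|-T)^2}.
\]
Use \eqref{eq:exact} with $s=1$ and $N=1$, so that the line of integration is $\Re(u)=1$. By \eqref{eq:kernel},
\[
\frac\pi2\sum_ja_jW(t_j)+\int_0^\infty E(t)W(t)\d t=Z(1)+O(T^{-1/2}).
\]
Here $|W(t_j)-p_j|\le e^{-(T+t_j)^2}$. The integral is $\kappa T+O(\log^6T)$ by Lemma \ref{lem:eisenstein}.
\end{proof}

We shall need two facts about vectors $v_1,\dots,v_K$ of norm at most $b$ in a real normed space of dimension $d$.
\begin{itemize}
\item[(a)] Given $p_j\in[0,1]$, there are $e_j\in\{0,1\}$ with $\|\sum_j(e_j-p_j)v_j\|\le db$. Indeed, a vertex of the polytope $\{x\in[0,1]^K:\sum x_jv_j=\sum p_jv_j\}$ has at most $d$ non-integral coordinates, and we round these.
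\item[(b)] If $v=\sum v_j$, the vectors can be ordered so that $\|v_1+\dots+v_i-\frac iKv\|\le2db$ for every $i$. This is the Steinitz lemma, with the constant of \cite{GS}, applied to the vectors $v_j-v/K$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:order}]
(i) Let $T_k=5k$. At stage $k$, attach to each $u_j$ with $t_j\le T_k+7$ the vector
\[
v_j=\big(a_j(m,n)\big)_{m,n\le\log T_k},
\]
and use the supremum norm. The dimension is at most $\log^2T_k$, and $\|v_j\|\ll T_k^\vep$ by \eqref{eq:standard}.

Take $T=T_k$ and $\Delta=(\log T_k)^{-1/2}$ in Lemma \ref{lem:gauss}. For $|t_j-T_k|>2$, replace $p_j$ by $\one_{t_j\le T_k}$. The error is at most
\[
\sum_{|t_j-T_k|>2}|a_j|\,T_k^{-(t_j-T_k)^2}\ll1 .
\]
Round the remaining $p_j$ by (a). This produces a set $\cJ_k$, independent of $m$ and $n$, with
\[
\{j:t_j<T_k-2\}\subset\cJ_k\subset\{j:t_j\le T_k+2\},
\]
such that $B(\cJ_k,T_k)\ll T_k^\vep$ for every fixed pair $m,n$. The sets $\cJ_k$ increase and exhaust $\N$. The sum of $a_j$ over the block $\cJ_{k+1}\setminus\cJ_k$ is $O(T_k^\vep)$.

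Order this block by (b), using the vectors of stage $k$. For fixed $m,n$, every partial sum of the $a_j$ in the block is then $O(T_k^\vep)$. Define $\omega$ by listing $\cJ_1$ and then the blocks in turn. If $|\cJ_k|<J\le|\cJ_{k+1}|$, then $t_J$ and $t_{\omega(J)}$ both lie in $[T_k-2,T_k+7]$. If $J\le|\cJ_1|$, both lie in $[0,7]$. Hence $|t_{\omega(J)}-t_J|\le9$. For large $J$ the set $\{\omega(1),\dots,\omega(J)\}$ is cut near $t_J$, and
\[
B(\{\omega(1),\dots,\omega(J)\},t_J)\ll t_J^\vep .
\]
Now apply \eqref{eq:truncation}. The statement for non-square $mn$ follows from \eqref{eq:IT}.

(ii) Put $b(J)=B(\{1,\dots,J\},T)$ and take $\Delta=(\log T)^{-1/2}$. Lemma \ref{lem:gauss} says that the average of $b(N(y))$ against the density $(\Delta\sqrt\pi)^{-1}e^{-(y-T)^2/\Delta^2}$ is $O(\log^6T)$. The range $|y-T|>2$ has mass $o(1)$ and contributes $O(1)$. So, for some constant $C$, the range $N(T-2)\le J\le N(T+2)$ contains a $J$ with $b(J)\le C\log^6T$ and a $J$ with $b(J)\ge-C\log^6T$. The values $b(J)$ are real, and consecutive ones differ by $O(T^\vep)$. The $J$ that minimizes $|b(J)|$ in this range therefore has $b(J)\ll T^\vep$. Apply \eqref{eq:truncation} again.

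(iii) We saw after \eqref{eq:absolute} that the terms of $Z_d(s)$ do not tend to zero. Suppose that $t_{\omega(j)}-t_j$ is bounded, and consider the increments of the left side in (i) for the $O(T^2)$ indices $J$ with $t_J\le3T$. By \eqref{eq:absolute}, their discrete parts have total absolute value $\gg T^{2\sigma}$. Their continuous parts have total absolute value $O(T^{2\sigma-1}\log^2T)$. As $\sigma\ge1$, the increments cannot tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
There are countably many pairs $m,n$, so we may fix one. By the Borel--Cantelli lemma, almost surely $|\xi_j|\le\frac12\log t_j$ for all large $j$. Then $\cJ_T$ is cut near $T$ for all large $T$. The probability that $j\in\cJ_T$ is the number $p_j=p_j(T)$ of Lemma \ref{lem:gauss} with $\Delta=1$. Thus
\[
B(\cJ_T,T)=\frac\pi2X(T)+O(\log^6T),\qquad X(T)=\sum_ja_j\big(\one_{j\in\cJ_T}-p_j(T)\big).
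\]
By \eqref{eq:truncation}, it suffices to show that almost surely
\begin{equation}\label{eq:X}
X(T)\ll T^{\frac12+\vep}\qquad\text{and}\qquad\limsup_{T\to\infty}|X(T)|\,T^{-\frac12}=\infty .
\end{equation}

Let $X^+$ be defined like $X$, with $|a_j|$ in place of $a_j$. The terms with $|t_j-T|>\log T$ almost surely contribute $O(1)$ to both sums. The others satisfy $\sum a_j^2\ll T^{1+\vep}$, by Lemma \ref{lem:size} and \eqref{eq:standard}. Hoeffding's inequality and the Borel--Cantelli lemma then show that almost surely $X(T)$ and $X^+(T)$ are $O(T^{1/2+\vep})$ at the points $T=\sqrt k$, $k\in\N$. If $T'\le T\le T''$, where $T'$ and $T''$ are consecutive such points, then
\[
|X(T)-X(T')|\le X^+(T'')-X^+(T')+2\sum_j|a_j|\big(p_j(T'')-p_j(T')\big).
\]
The last sum is $O(1)$ by Lemma \ref{lem:size}, since $T''-T'\ll1/T$. This proves the first half of \eqref{eq:X}.

Lemma \ref{lem:size} and the Cauchy--Schwarz inequality give $\sum_{T<t_j\le2T}a_j^2\gg T^2$. So there is a sequence $U_k\to\infty$ with $\sum_{|t_j-U_k|\le1}a_j^2\gg U_k$. The variance of $X(U_k)$ is therefore
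\[
V_k=\sum_ja_j^2\,p_j(U_k)\big(1-p_j(U_k)\big)\gg U_k .
\]
The third absolute moments of the summands add up to $O(U_k^\vep V_k)=o(V_k^{3/2})$. By Lyapunov's theorem, $X(U_k)/\sqrt{V_k}$ converges in law to a standard normal variable. Hence for each $K>0$ the event $\limsup_k|X(U_k)|/\sqrt{V_k}\ge K$ has positive probability. Changing finitely many $\xi_j$ changes $X$ by $O(1)$, so this is a tail event, and it has probability one. This proves the second half of \eqref{eq:X}.
\end{proof}

\end{document}
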